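# On exact laws for two-dimensionalization in the rotating GOY shell model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two signatures of two-dimensionalization have been reported for the rotating Gledzer–Ohkitani–Yamada (GOY) shell model: a steeper energy spectrum and a weaker forward cascade. Both have so far rested on simulations and dimensional arguments. We prove the following quantitative versions. (i) An exact fourth-order law makes Zhou's scaling a lower bound on the fourth moments of every stationary cascade. The inviscid model also has exact constant-flux solutions whose spectrum is comparable to $\omega^2k^{-3}+\varepsilon^{2/3}k^{-5/3}$ at all shells. (ii) The normalized dissipation of every stationary state is at most $C(Ro+1/Re)$, and exact viscous solutions attain the order $Ro$ as $Re\to\infty$. (iii) In free decay, moving a fixed fraction of the energy across a shell takes a time at least proportional to the rotation rate. This time is attained in both directions, but a sustained inverse cascade through the inertial range is impossible.

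*Keywords:* turbulence, GOY shell model, rotation, energy flux, exact solutions

## I. Introduction

A three-dimensional turbulent flow that is made to rotate fast enough begins to resemble a two-dimensional one. Its spectrum steepens, and less energy reaches the viscous scales. The effect matters in planetary and stellar flows, where rotation is often faster than the large eddies.

Phenomenology places the change at the Zeman wavenumber $(\Omega^3/\varepsilon)^{1/2}$ [1]. Below it, Zhou [2] predicts a flux reduced by one power of the Rossby number and a spectrum $(\varepsilon\Omega)^{1/2}k^{-2}$. Some experiments agree [3], others find steeper spectra [4], and large-scale $k^{-3}$ spectra appear in simulations [5]. Theorems on rapid rotation for the Navier–Stokes equations concern resonant limits [6], or a Rossby number that is small in terms of the Reynolds number [7].

Shell models with a Coriolis term were introduced in [8,9] to reach long inertial ranges. The starting point of this paper is the work of Chakraborty, Jensen and Sarkar [10]. Their simulations of the rotating GOY model showed that i) the spectral slope moves from $-5/3$ to about $-7/3$ as rotation increases, ii) the forward flux is depleted, and iii) the flux is negative at some shells. Later simulations by Rathor *et al.* found, in a helical model, a $k^{-2}$ range below the Zeman wavenumber and a Kolmogorov range above it [11]. They also measured the time scales of the rotating GOY model [12].

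To our knowledge none of these signatures has been proved, and no exact rotating cascade is known in this model. Simulations also cannot show that the depletion survives as the viscosity vanishes. In this paper we prove that it does, and we determine its optimal order (Theorems 1 and 3). We construct cascades with a steep range that ends at the Zeman wavenumber (Theorem 2). Finally, we treat the decaying problem of [10], including its flux reversals (Theorem 4).

## II. Exact Results for Shell Models: A Brief Overview

The GOY model [13] couples complex velocities on geometrically spaced wavenumbers through triads of consecutive shells. Its well-posedness is treated in [14]. Without rotation, its static solutions satisfy a linear recursion for the triple products, and they show Kolmogorov scaling with a period-three modulation [15,16]. Their viscous cut-off is studied in [17], and solutions with uniformly rotating phases in [18]. We borrow both the triple products and the rotating phases.

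The conservation laws give exact third-order relations, which are analogues of the four-fifths law [19]. The Coriolis term drops out of them, so they cannot detect either signature. Rotation first appears in the equation for the triple product, as a frequency mismatch. Dividing by such a mismatch is the standard first step of averaging and of wave-turbulence theory [6,20]. Because the model is local, this step needs no closure and gives estimates that are uniform in the viscosity. Our dissipation bound has the form used by Doering and Foias for non-rotating flows [21].

## III. The Model

The model of [8,10] is

$$
\Big(\frac{d}{dt}+\nu k_n^2+i\omega_n\Big)u_n=ik_n\Big[u_{n+2}u_{n+1}-\tfrac14u_{n+1}u_{n-1}-\tfrac18u_{n-1}u_{n-2}\Big]^*+f_n ,\tag{1}
$$

with $k_n=k_02^n$ and $\omega_n=\omega+(-1)^nh$. Here $1\le n\le N$, and $u_n=0$ outside this range. The force acts on shells $n\le n_f$ and is otherwise arbitrary. We put $k_f=k_{n_f}$. The letters $c,C$ denote absolute positive constants, and $a\asymp b$ means $cb\le a\le Cb$.

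Define

$$
I_n=|u_n|^2,\qquad T_n=k_nu_nu_{n+1}u_{n+2},\qquad J_n=-\Im T_n .
$$

The fluxes of the energy $\frac12\sum I_n$ and of the helicity $\frac12\sum(-1)^nk_nI_n$ are

$$
\Pi_n=J_n+\tfrac12J_{n-1},\qquad \Pi^H_n=(-1)^nk_n(J_n-J_{n-1}).
$$

On an unforced shell,

$$
\tfrac12\dot I_n=\Pi_{n-1}-\Pi_n-\nu k_n^2I_n. \tag{2}
$$

The frequency mismatch of the $n$th triad is

$$
\Delta_n=\omega_n+\omega_{n+1}+\omega_{n+2}=3\omega+(-1)^nh .
$$

We write $\Delta=\max|\Delta_n|=3|\omega|+|h|$, assumed positive, and $\delta=\min|\Delta_n|$. For an unforced triad with $1\le n\le N-2$, the product rule gives

$$
\dot T_n+(i\Delta_n+21\nu k_n^2)T_n=ik_n^2q_n. \tag{3}
$$

Here, with $R_n=u_nu_{n+1}u_{n+3}^*u_{n+4}^*$,

$$
\begin{aligned}
q_n={}&4R_n-\tfrac18R_{n-2}^*+(2I_{n+2}-I_{n+1})u_nu_{n+3}^*-\tfrac14(I_n+I_{n+1})u_{n+2}u_{n-1}^*\\
&+\big[I_{n+1}I_{n+2}-\tfrac12I_n(I_{n+1}+I_{n+2})\big].
\end{aligned}\tag{4}
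$$

Let $W_n=\sum_{m=n-2}^{n+4}I_m$. By the inequality of arithmetic and geometric means, the five terms of (4) are bounded by $\frac14,\frac1{128},\frac14,\frac1{32},\frac14$ times $W_n^2$. Hence

$$
|q_n|\le W_n^2. \tag{5}
$$

Brackets $\langle\cdot\rangle$ denote an expectation in a statistically stationary state with finite fourth moments. They may equally denote a long-time average over a bounded solution, along a sequence of times for which the averages converge. For $\nu>0$ and a bounded force, every solution is bounded. As in [11], the spectrum is $E(k_n)=\langle I_n\rangle/k_n$. We put

$$
\varepsilon=\nu\sum_nk_n^2\langle I_n\rangle,\qquad D_n=\nu\sum_{m\le n}k_m^2\langle I_m\rangle,\qquad U^4=\Big\langle\Big(\sum_nI_n\Big)^2\Big\rangle,
$$

$$
Ro=\frac{k_fU}{\Delta},\qquad Re=\frac{U}{\nu k_f},\qquad k_Z=\Big(\frac{\Delta^3}{\varepsilon}\Big)^{1/2}.
$$

Our exact solutions have $n_f=2$ and the form $u_n=e^{-i\gamma_nt}w_n$. The $w_n$ are constant, and the real frequencies $\gamma_n$ have period three and zero sum. Put $\sigma_n=\omega_n-\gamma_n$. Multiplying (1) by $u_n^*$ gives the first of the two relations

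$$
T_n-\tfrac12T_{n-1}-\tfrac12T_{n-2}=g_n,\qquad g_n=(\sigma_n+i\nu k_n^2)I_n\qquad(3\le n\le N), \tag{6}
$$

$$
|T_n|^2=k_n^2I_nI_{n+1}I_{n+2}\qquad(1\le n\le N-2), \tag{7}
$$

where $T_{N-1}=T_N=0$.

Conversely, suppose that $I_n>0$ and $T_n$ satisfy (6) and (7). Then $w_1=\sqrt{I_1}$, $w_2=\sqrt{I_2}$ and $w_{n+2}=T_n/(k_nw_nw_{n+1})$ define a solution of (1). The first two equations of (1) specify $f_1$ and $f_2$, which have constant modulus.

With $d_n=T_n-T_{n-1}$, relations (6) and (7) imply

$$
d_n=-\tfrac12d_{n-1}+g_n,\qquad I_{n+3}=\tfrac14\,|T_{n+1}/T_n|^2\,I_n. \tag{8}
$$

## IV. The Results

### A. Signatures of two-dimensionalization in every stationary state

Let $V_n=\sum_{m=n-2}^{n+6}I_m$.

**Theorem 1.** *Consider any stationary state of (1), with any $\nu>0$ and any finite $N$.*

*(a) For $n_f<n\le N-2$,*

$$
\Im\langle q_n\rangle=-\frac{\Delta_n}{3k_n^2}\Big\langle2\Pi_n+(-1)^n\frac{\Pi^H_n}{k_n}\Big\rangle-21\nu\,\Re\langle T_n\rangle. \tag{9}
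$$

*(b) For every $n>n_f$ with $|\Delta_n|=\Delta$, which includes every second shell,*

$$
\varepsilon\le\frac{65}{2}\,\frac{k_n^2\langle V_n^2\rangle}{\Delta}+2D_{n+2}. \tag{10}
$$

*(c) The dissipation satisfies*

$$
\frac{\varepsilon}{k_fU^3}\le520\Big(Ro+\frac1{Re}\Big). \tag{11}
$$

*Proof.* Averaging (3) gives

$$
\langle q_n\rangle=(\Delta_nk_n^{-2}-21i\nu)\langle T_n\rangle .
$$

Its imaginary part is (9), because $3J_n=2\Pi_n+(-1)^n\Pi_n^H/k_n$. Its modulus, together with (5), gives

$$
|\Delta_n|\,|\langle J_n\rangle|\le k_n^2\langle W_n^2\rangle\qquad(n>n_f). \tag{12}
$$

For $n>N-2$ this inequality is trivial.

The flux $\Pi_n$ involves two neighbouring triads, and one of them is resonant when $|h|=3|\omega|$. We therefore use the combination

$$
2\Pi_{n+2}-\Pi_{n+1}=2J_{n+2}-\tfrac12J_n,
$$

which contains triads of one parity only. By (2), $\varepsilon=\langle\Pi_m\rangle+D_m$ for all $m\ge n_f$. Hence

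$$
\varepsilon=2\langle J_{n+2}\rangle-\tfrac12\langle J_n\rangle+2D_{n+2}-D_{n+1}.
$$

Applying (12) at $n$ and $n+2$ proves (10). For (c), choose $n\in\{n_f+1,n_f+2\}$ with $|\Delta_n|=\Delta$. Then $k_n\le4k_f$, $\langle V_n^2\rangle\le U^4$ and $D_{n+2}\le256\nu k_f^2U^2$. ∎

For $h=0$, zero helicity flux and negligible viscosity, (9) reads $\Im\langle q_n\rangle=-2\omega\varepsilon k_n^{-2}$. This is a fourth-order companion of the four-fifths law, and it does depend on the rotation.

Inequality (11) is the depletion of the cascade, uniformly in $\nu$ and $N$. Reference [10] attributed the depletion to the term $h$. Theorem 1 shows that either $\omega$ or $h$ suffices.

Inequality (10) expresses the steepening. At those of its shells that lie in the inertial range, in the sense that $D_{n+2}\le\varepsilon/4$, it gives

$$
\langle V_n^2\rangle\ \ge\ \frac{\varepsilon\Delta}{65\,k_n^2}=\frac1{65}\Big(\frac{k_Z}{k_n}\Big)^{2/3}\Big(\frac{\varepsilon}{k_n}\Big)^{4/3}. \tag{13}
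$$

Thus Kolmogorov scaling with a rotation-independent constant is impossible for $k_n\ll k_Z$. Suppose the fourth moment has Kolmogorov size at $k_Z$. Then its mean exponent between $k_n$ and $k_Z$ is at least $2-O(1/\ln(k_Z/k_n))$, compared with Kolmogorov's $4/3$. If the flatness $\langle V_n^2\rangle/\langle V_n\rangle^2$ is at most $\mathcal F$, then

$$
\langle V_n\rangle/k_n\ge(\varepsilon\Delta/65\mathcal F)^{1/2}\,k_n^{-2},
$$

so Zhou's spectrum is a lower bound.

### B. Progressive steepening of the spectrum

In this subsection $\nu=0$, $N=\infty$, $n_f=2$ and $\gamma_n=0$. The solutions are therefore steady, with $g_n=\omega_nI_n$, and $\varepsilon$ denotes their constant energy flux. We take $\omega>0$; the map $u\mapsto-u^*$ covers $\omega<0$.

**Theorem 2.** *Let $|h|\le\omega/4$.*

*(a) Every steady solution with $\varepsilon>0$ has finite energy and a Kolmogorov tail: $k_n^{2/3}I_n$ converges to a positive limit along each residue class modulo 3.*

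*(b) For every $\varepsilon>0$ with $k_Z\ge Ck_1$, there are constant forces $f_1,f_2$ and a steady solution with energy flux $\varepsilon$, zero helicity flux, and*

$$
E(k_n)\asymp\omega^2k_n^{-3}+\varepsilon^{2/3}k_n^{-5/3}\qquad\text{for all }n\ge1. \tag{14}
$$

We begin with a condition under which the tail is Kolmogorov.

**Lemma.** *Suppose that $|T_n|\ge\tau>0$ for all $n\ge p$, and that*

$$
|d_p|<\tau/3,\qquad \tfrac54\omega I_m<\tau/6\quad(m=p+1,\,p+2,\,p+3). \tag{15}
$$

*Then, for these $m$, the ratio $4^jI_{m+3j}/I_m$ is $\asymp1$ and converges as $j\to\infty$.*

*Proof.* By (8), both $|d_{p+1}|$ and $|d_{p+2}|$ are less than $\tau/3$. Hence $I_{p+4}\le\frac14(\frac43)^2I_{p+1}=\frac49I_{p+1}$, and (15) holds with $p+1$ in place of $p$.

By induction, $|d_n|<\tau/3$ and $I_{n+3}\le\frac49I_n$ for all $n>p$. Consequently $\sum_{n>p}g_n\le0.9\tau$ and $\sum_{n>p}|d_n|\le3\tau$. The conclusion follows from

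$$
4^jI_{m+3j}/I_m=\prod_{l<j}\big|1+d_{m+3l+1}/T_{m+3l}\big|^2. \qquad∎
$$

*Proof of Theorem 2(a).* Since $J_n=\varepsilon-\frac12J_{n-1}$, we have $J_n\to2\varepsilon/3$. So $\Im T_n$ is bounded, and $|T_n|\ge\varepsilon/2$ for large $n$. It suffices to show that $\sum g_n<\infty$. Indeed, then $I_n\to0$ and $d_n\to0$, and the lemma applies.

Suppose instead that $\sum g_n=\infty$. Put $x_n=\Re T_n$ and $F_n=x_n+\frac12x_{n-1}$. By (6), $F_n=F_{n-1}+g_n$ increases to infinity. Moreover,

$$
x_n=F_n-\tfrac12F_{n-1}+\tfrac14x_{n-2}\ge\tfrac12F_n+\tfrac14x_{n-2},
$$

so $x_n\to\infty$. In the rest of the proof $n$ is large.

Put $\mu_n=\frac12(x_{n-1}+x_{n-2})$ and $y_n=g_n/\mu_n$, so that $x_n=\mu_n(1+y_n)$. From $x_n\ge\frac12x_{n-1}$ we obtain

$$
\mu_{n+3}\ge\tfrac34x_{n+1},\qquad \mu_{n+1}\le\tfrac32x_n .
$$

We also have $\omega_{n+3}/\omega_n\le\frac53$ and $|T_{n+1}/T_n|^2\le\frac{11}{10}x_{n+1}^2/x_n^2$. Therefore (8) gives

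$$
y_{n+3}\le\frac{11}{18}\,\frac{x_{n+1}}{x_n}\,\frac{g_n}{x_n}\le\frac{11}{12}\,\frac{y_n(1+y_{n+1})}{1+y_n}\le\frac{11}{12}\max(y_n,y_{n+1}).
$$

Thus $y_n$ decays geometrically. Since $F_{n-1}\ge\mu_n$, we have $F_n\le(1+y_n)F_{n-1}$. Hence $F_n$ is bounded, which is a contradiction. ∎

*Proof of Theorem 2(b).* **A solution without flux.** We seek $u_n=-b_n/k_n$, with $b_n>0$ of period two. With $s_n=b_{n+1}/b_n=1/s_{n+1}$, equation (1) for $n\ge3$ becomes

$$
8\omega_n=(7+2s_n)\,b_{n+1}.
$$

These two equations are solvable exactly when

$$
\frac{\omega_n}{\omega_{n+1}}=s_n\,\frac{7+2s_n}{7+2/s_n}.
$$

The right side is an increasing bijection of $(0,\infty)$. It is at least $s_n$ for $s_n\ge1$, and at most $s_n$ for $s_n\le1$. So a solution exists, with $\frac12\le s_n\le2$ and $b_n\asymp\omega$. Its triple products are $X_n=-b_n^2b_{n+1}/(8k_n^2)$.

**Shells below $k_Z$.** Put $\tau=2\varepsilon/3$ and $T_n=x_n-i\tau$. This solves the imaginary part of (6), and gives $\Pi_n=\varepsilon$ and $\Pi_n^H=0$ for $n\ge2$. Start from $x_n=X_n$ and $I_n=b_n^2/k_n^2$ for $n=1,2$. Because $T_n$ never vanishes, (6) and (7) define $x_n$ and $I_n>0$ for all $n$.

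Write $x_n=X_n(1+\xi_n)$ and $I_n=b_n^2k_n^{-2}(1+\eta_n)$. The recursion becomes

$$
\xi_n=2s_n\xi_{n-1}+8\xi_{n-2}-(7+2s_n)\eta_n\qquad(n\ge3),
$$

$$
1+\eta_{n+2}=\frac{(1+\xi_n)^2+\tau^2/X_n^2}{(1+\eta_n)(1+\eta_{n+1})}\qquad(n\ge1).
$$

Let $\rho_n=C_1\tau^2k_n^4/\omega^6$, with the absolute constant $C_1$ chosen so that $\rho_n\ge\tau^2/X_n^2$. Then $\rho_{n+1}=16\rho_n$ and $\rho_n\asymp(k_n/k_Z)^4$. Let $p$ be the last index with $\rho_p\le10^{-3}$. By hypothesis $p\ge2$, and $k_p\asymp k_Z$.

We claim that $|\xi_n|\le16\rho_n$ for $n\le p$, and that $|\eta_n|\le\rho_n$ for $n\le p+2$. Both quantities vanish for $n=1,2$. Inductively, the first recursion gives

$$
|\xi_n|\le(4+\tfrac12+11)\rho_n\le16\rho_n .
$$

The second then gives $|\eta_{n+2}|\le52\rho_n\le\rho_{n+2}$, because $\rho_n\le10^{-3}$. This proves the claim, and with it (14) for $n\le p$.

**Shells above $k_Z$.** Rescale by

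$$
T_{p+j}=\omega^3k_p^{-2}\,\tilde T_j,\qquad I_{p+j}=\omega^2k_p^{-2}\,\tilde I_j .
$$

The new variables satisfy (6) and (7) with wavenumbers $2^j$ and frequencies $1+(-1)^j\tilde h$, where $|\tilde h|\le\frac14$. They are determined by the data $(\tilde x_{-1},\tilde x_0,\tilde I_0,\tilde I_1,\tilde\tau,\tilde h)$. By the previous step, these data lie in one fixed compact set, on which $\tilde I_0,\tilde I_1,\tilde\tau>0$.

By the proof of (a), the orbit of each point of this set satisfies (15) at some index. The inequalities are strict, and finitely many iterates depend continuously on the data. So the same index works in a neighbourhood of the point. A finite cover and the lemma give $\tilde I_j\asymp2^{-2j/3}$ for all $j\ge0$, uniformly on the set.

Since $k_p\asymp k_Z$, this says that $I_n\asymp\varepsilon^{2/3}k_n^{-2/3}$ for $n\ge p$. ∎

These solutions steepen progressively. Fix $\varepsilon$ and a window $[k_a,k_b]$ of shells. While $k_Z$ lies in the window, (14) gives the mean slope $-m$, where

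$$
m=\frac53+\frac43\,\frac{\ln(k_Z/k_a)}{\ln(k_b/k_a)}+O\Big(\frac1{\ln(k_b/k_a)}\Big).
$$

Since $k_Z\propto\Delta^{3/2}$, the exponent rises from $5/3$ to $3$ linearly in $\ln\Delta$, up to the stated error. In the steep range $k_n|u_n|\asymp\omega$. This balance of nonlinear and wave frequencies is familiar from phenomenology [5,22].

### C. The optimal rate of depletion

The next theorem shows that the power of $Ro$ in (11) cannot be improved, even when the viscous term is negligible.

**Theorem 3.** *Let $h=0$, $n_f=2$ and $N=3M+2$ with $M\ge2$, and let $0<\beta\le c$. There are $\omega,\nu>0$ and forces of constant modulus for which (1) has a solution with constant $|u_n|$ and*

$$
Ro\asymp\beta^{1/2},\qquad Ro\cdot Re\asymp2^{4N/3},\qquad \frac{\varepsilon}{k_fU^3}\asymp Ro. \tag{16}
$$

*Proof.* Write each shell as $n=3(M-j)+r$ with $r\in\{0,1,2\}$. The shells $3\le n\le N$ correspond to $0\le j\le M-1$. We first solve (6) by a fixed-point argument, and then read off the physical parameters.

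**A reference sequence.** Let $g^0_n=0,\ 2i\,16^{-j},\ i\,16^{-j}$ for $r=0,1,2$ respectively. For $2\le n\le N-2$, let $d_n^0=g_n^0$ if $r=1$, and $d^0_n=0$ otherwise. Then $d_n^0=-\frac12d_{n-1}^0+g_n^0$ for $3\le n\le N-2$.

With $\ell=1/20$, consider the compact convex set

$$
\mathcal K=\Big\{(T_1,\dots,T_{N-2}):\ T_{N-2}=-2i,\ \ \sum_{n=2}^{N-2}|d_n-d_n^0|\le\ell\Big\}.
$$

On $\mathcal K$ we have $-\Im T_n\ge2-\ell$. Define $P_{N-2}=P_{N-1}=P_N=1$, and

$$
P_n=P_{n+3}\,|T_n/T_{n+1}|^2\qquad(1\le n\le N-3).
$$

If $r=1$ or $2$, then $d^0_{n+1}=0$. In those cases

$$
|P_n-1|\le e^{2\ell/(2-\ell)}-1\le1.1\ell .
$$

If $r=0$, the bound $\sum|d_n|\le\ell+\frac2{15}$ gives $\frac12\le P_n\le2$.

**The map.** Let $\theta>0$ be a small absolute constant. Given $T\in\mathcal K$, put

$$
g_n=\big(\theta_r4^{j-M}+i\alpha_r16^{-j}\big)P_n,\qquad \theta_0=\theta,\quad\theta_2=0,\quad\alpha_0=\beta,\quad\alpha_2=1 .
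$$

The real numbers $\theta_1$ and $\alpha_1$ are fixed by the condition

$$
\sum_{n=3}^N(-2)^ng_n=0. \tag{17}
$$

With $S_r(z)=\sum_{j=0}^{M-1}z^jP_{3(M-j)+r}$, this means

$$
\theta_1=\frac{\theta\,S_0(-\frac12)}{2S_1(-\frac12)},\qquad \alpha_1=\frac{4S_2(z)+\beta S_0(z)}{2S_1(z)}\bigg|_{z=-1/128}.
$$

We have $S_1(-\frac12)\ge\frac12-1.1\ell$. At $z=-1/128$ we have $S_1>0.99$ and $|S_2-S_1|\le2.2\ell/127$. Hence

$$
|\theta_1|\le C\theta,\qquad |\alpha_1-2|\le0.04\ell+C\beta .
$$

Let $T'$ solve the linear recursion (6) with these $g_n$, backwards from $T'_{N-1}=T'_N=0$. The equation at $n=N$ gives $T'_{N-2}=-2g_N=-2i$. Also $d'_N=0$, so (8) and (17) give $d_2'=0$. Therefore

$$
d_n'-d_n^0=\sum_{m=3}^n(-\tfrac12)^{n-m}(g_m-g_m^0)\qquad(n\le N-2).
$$

The shells $m\le N-2$ with $r=1,2$ all have $j\ge1$, and $\sum_{j\ge1}16^{-j}=\frac1{15}$. Thus

$$
\sum_{n=2}^{N-2}|d_n'-d_n^0|\le2\sum_{m=3}^{N-2}|g_m-g_m^0|\le\frac2{15}\,(1.1+2.2+0.05)\,\ell+C(\beta+\theta)\le\ell,
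$$

provided $\beta$ and $\theta$ are below an absolute threshold. The continuous map $T\mapsto T'$ therefore sends $\mathcal K$ into itself. By Brouwer's theorem it has a fixed point.

**The physical parameters.** At the fixed point define

$$
\nu^3=\frac{\beta\alpha_1}{4k_{N-1}^2k_N^2},\qquad A_r=\frac{\alpha_r}{\nu k_{N-2+r}^2},\qquad I_n=A_r4^jP_n,\qquad \sigma_n=\frac{\theta_r4^{-M}}{A_r}.
$$

Then $g_n=(\sigma_n+i\nu k_n^2)I_n$, so (6) holds. The choice of $\nu$ gives (7) at $n=N-2$, and the definition of $P_n$ extends it to all smaller $n$. Put $\omega=\frac13(\sigma_1+\sigma_2+\sigma_3)$ and $\gamma_n=\omega-\sigma_n$. By Sec. III we have a solution of (1).

It remains to estimate its size. We have $k_N=8^Mk_f$ and

$$
\nu\asymp\beta^{1/3}k_N^{-4/3},\qquad A_1\asymp A_2\asymp\beta^{-1/3}k_N^{-2/3},\qquad A_0\asymp\beta^{2/3}k_N^{-2/3}.
$$

It follows that $\sigma_3\asymp\beta^{-2/3}k_f^{2/3}$, $|\sigma_1|\le C\beta\sigma_3$ and $\sigma_2=0$. For small $\beta$, therefore,

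$$
\Delta=3\omega\asymp\beta^{-2/3}k_f^{2/3},\qquad U^2\asymp\beta^{-1/3}k_f^{-2/3},\qquad \varepsilon=\sum_n\alpha_r16^{-j}P_n\asymp1 .
$$

These estimates give (16). ∎

Letting $N\to\infty$ at fixed $\beta$ gives a dissipative anomaly of exactly the order $Ro\,k_fU^3$. These solutions have $I_n\asymp U^2(k_n/k_f)^{-2/3}$ whenever $3\nmid n$. So the flux can be depleted without any steepening. In that case (13) is met through a large Kolmogorov constant.

### D. Decaying turbulence and reversal of the flux

Now let $f=0$, $\nu\ge0$ and $N<\infty$. In this subsection $U^2=\sum_nI_n(0)$, which bounds $\sum_nI_n(t)$ for all $t\ge0$.

**Theorem 4.** *Let $\delta>0$.*

*(a) For every solution, every shell and every $t\ge0$,*

$$
\Big|\int_0^t\Pi_n\,ds\Big|\le\frac{\frac12k_nU^3+\frac98k_n^2U^4t}{\delta},\qquad \int_0^t\Pi_n\,ds\ge-\frac12\sum_{m>n}I_m(0). \tag{18}
$$

*(b) There are absolute constants $c_0,c_1>0$ with the following property. Let $|h|\le|\omega|$, $N\ge5$, $k_1U\le c_0\delta$ and $\nu\le U^2/\delta$, and put $t_*=c_1\delta/(k_1U)^2$. For either sign, there are initial data with the given $U$ for which*

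$$
\pm\int_0^{t_*}\Pi_1\,ds\ge c_1U^2/32 .
$$

*Proof.* (a) Integrating (3) gives

$$
\int_0^tT_n\,ds=\frac{T_n(0)-T_n(t)+ik_n^2\int_0^tq_n\,ds}{i\Delta_n+21\nu k_n^2}. \tag{19}
$$

Use $|T_n|\le k_nU^3/\sqrt{27}$ and $|q_n|\le U^4$ at $n$ and $n-1$. This gives the first inequality in (18). The second follows by summing (2) over the shells $m>n$.

(b) Take $u_1=u_2=u_4=U/2$ and $u_5=\mp iU/2$, with all other shells empty. Put $\kappa=k_1U/\delta$ and $v_m=e^{i\omega_mt}u_m$.

For $m\le7$, equation (1) gives $|\dot v_m|\le Ck_1U^2$. Each nonlinear term in $\dot v_m$ has the form $k_me^{i\Delta_lt}v_a^*v_b^*$, up to a constant factor. Integrating these terms by parts gives

$$
|v_m(t)-v_m(0)|\le CU(\kappa+c_1)\qquad(m\le5,\ t\le t_*). \tag{20}
$$

The viscous contribution is included here, because $\nu k_1^2t_*\le c_1$.

Since $\omega_1+\omega_2=\omega_4+\omega_5$, we have $R_1=v_1v_2v_4^*v_5^*$. By (4),

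$$
\Im q_1=4\,\Im R_1+(2I_3-I_2)\,\Im(u_1u_4^*).
$$

Initially $4\,\Im R_1=\pm4(U/2)^4$. The second term is at most $(2|v_3|^2+|v_2|^2)|v_1v_4|$ in modulus, and this bound initially equals $(U/2)^4$. By (20), for small $c_0$ and $c_1$ we have $\pm\Im q_1\ge U^4/8$ throughout $[0,t_*]$.

Finally, $\nu k_1^2\le\kappa^2\delta$, so (19) gives

$$
\int_0^{t_*}\Pi_1\,ds=-\frac{k_1^2}{\Delta_1}\int_0^{t_*}\Im q_1\,ds+O(\kappa U^2).
$$

Because $|\Delta_1|\le2\delta$, the first term has modulus at least $c_1U^2/16$. The two choices of $u_5$ give it opposite signs. Taking $c_0$ small compared with $c_1$ completes the proof. ∎

At small Rossby number, the transfer time across shell $n$ is therefore at least of order $\delta/(k_nU)^2$, in place of the turnover time $1/(k_nU)$. Part (b) shows that this order is attained. This accounts for the observation in [10] that faster rotation requires longer runs.

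Part (b) also shows that a fixed fraction of the energy can move backwards, even for $h=0$. Such a transfer cannot be sustained. In a stationary state, $\langle\Pi_n\rangle=\varepsilon-D_n\ge0$ for all $n\ge n_f$. For the initial data of [10], $I_m(0)=k_me^{-2k_m^2}$ for $m\ge3$, with $k_m=2^m/6$. By (18), the net backward transfer since $t=0$ across any shell $n\ge4$ is then less than $10^{-24}$. Up to this amount, the negative fluxes reported there can only return energy that had earlier gone forward.

## V. Discussion and Conclusion

The depletion seen numerically in [10] holds as a theorem for every stationary state, uniformly in the viscosity and the number of shells. Its optimal order is the first power of the Rossby number. The same exact law forces the fourth moments above their Kolmogorov values at wavenumbers well below $k_Z$. The model also has exact cascades whose spectrum steepens progressively as $k_Z$ passes through the range of observation.

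Our spectrum $\langle|u_n|^2\rangle/k_n$ differs from the estimator used in [10]. That estimator is built from $\Sigma_p=\langle|(J_n-\frac12J_{n-1})/k_n|^{p/3}\rangle$. In a steady inviscid cascade,

$$
J_n-\tfrac12J_{n-1}=\tfrac13\varepsilon+\tfrac23(-1)^n\Pi^H/k_n .
$$

In such states the estimator gives the slope $-5/3$ where the energy flux dominates, and $-7/3$ where the helicity flux dominates, whatever the rotation. In particular, it does not detect the $k^{-3}$ range of Theorem 2.

Several limits should be kept in mind: i) we make no claim that the solutions of Theorems 2 and 3 are stable; ii) Theorem 2 is inviscid, while Theorem 3 has $h=0$ and dissipates mainly in the last few shells; and iii) inequality (13) is one-sided, so it does not prove that a chaotic attractor has exactly the $k^{-2}$ spectrum seen in simulations [8,11]. A matching upper bound remains open. The proofs also use the locality of the model and the mismatch of its triads. They do not carry over to the Navier–Stokes equations, whose inertial waves have resonant and nonlocal interactions.
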